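\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{prevproof}[2]{\noindent{\bf Proof ({#1}~\ref{#2}):}}{$\blacksquare$\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\lmax}{\overline{\lambda}}
\newcommand{\tmin}{\underline{\tau}}
\newcommand{\tmax}{\overline{\tau}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mrca}{\mathrm{MRCA}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\total}{\boldsymbol{\Lambda}}

\begin{document}

\title{How much lateral genetic transfer can a species tree withstand?
A sharp threshold, and recovery beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under random lateral gene transfer (LGT), a species phylogeny on $n$ taxa
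is known to be recoverable from $O(\log n)$ unrooted gene tree topologies
when the transfer rate is a sufficiently small constant. We find the
critical constant. If each edge receives at most $\Lambda<\log 2$ transfers
per gene on average, then $O(\log n)$ genes determine all but a bounded
number of clades, in polynomial time. Above $\log 2$, there are phylogenies
on which any method misses $n^{1-o(1)}$ splits, even with polylogarithmically
many genes. We also show that the signal is never lost altogether when the
rate is the same on all edges. For every phylogeny of height $H$ and every
rate $\lambda$, the entire unrooted topology can be recovered efficiently
from $(ne^{\lambda H})^{O(1)}$ genes. At high rates this is optimal up to
the constant in the exponent.
\end{abstract}

\section{Introduction}

When genes move between contemporaneous species, their histories disagree
with one another and with the species phylogeny. Galtier and
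Daubin~\cite{GD} suggested that random transfers seriously obstruct
phylogenetic inference only once they outpace diversification. We study
two quantitative forms of this question.
\begin{enumerate}
\item At what rate of LGT does a logarithmic number of genes stop being
enough?
\item Beyond that rate, can the phylogeny be recovered from more genes,
and how many are needed?
\end{enumerate}

We use the model of Roch and Snir~\cite{RS}, which follows
Galtier~\cite{Gal} and is close to that of Linz et al.~\cite{LRH}. Write
$\total$ for the expected number of transfers per gene. The main theorem
of~\cite{RS} is that $O(\log n)$ genes suffice when $\total=O(n/\log n)$.
Daskalakis and Roch~\cite{DR} raised this to $\total\le cn$ for a small
unspecified constant $c$, which is the best previous result we know of.
They also showed that $\Omega(n^{1/6})$ genes may be necessary when some
edges have a large constant rate and others have rate zero. They left open
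whether any number of genes suffices at high rates.

Part of the difficulty is that plurality votes can fail. Steel et
al.~\cite{SLHS} found a four-taxon tree on which a correct rooted triple
is the least likely one; see also~\cite{SS}. More recently, Kubatko et
al.~\cite{KLW} studied identifiability for two and three taxa, and Olds
and Sullivant~\cite{OS} proved generic identifiability from site patterns
when only sibling lineages exchange genes. An identifiability result for
larger trees is also mentioned in~\cite{KLW} (Corollary~3.2.1 of their
reference~32). We have not seen it, and it may overlap with the qualitative
part of Theorem~\ref{thm:all}. We know of no earlier upper bound on the
number of genes at high rates.

Our answer to the first question is $\log 2$ transfers per edge, the
critical point of percolation on the binary tree. On a balanced phylogeny,
this is exactly where the rate of transfer equals the rate of
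diversification. Our answer to the second, for uniform rates, is that
polynomially many genes suffice at every constant rate. Each answer has a
limitation. The first algorithm allows edge-dependent rates but may miss a
bounded number of clades next to the root. The second recovers the whole
tree but needs a uniform rate.

Several ideas come from earlier work. Building the phylogeny upward from
transfer-free subtrees is the strategy of~\cite{DR}, which draws
on~\cite{Mos}. Percolation governs the sample size in the random cluster
model of Mossel and Steel~\cite{MS}. There the clusters are observed,
whereas here they must be located inside a gene tree, and near the
threshold they are very thin. To locate them we use redundancy against
sparse errors, in the spirit of G\'acs~\cite{Gacs}. Our second algorithm
inverts the dynamics of the moving and joining transfers described
in~\cite{SLHS}.

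Section~\ref{sec:results} gives the model and the statements.
Section~\ref{sec:threshold} establishes the threshold, and
Section~\ref{sec:all} treats arbitrary uniform rates.

\section{Model and Main Results}\label{sec:results}

\paragraph{Notation}
Logarithms are natural unless a base is shown. The letters $c,C$ denote
positive constants that may change from line to line. We write w.h.p.\ for
``with probability tending to $1$ as $n\to\infty$.''

\subsection{Stochastic Model of LGT}

A \emph{phylogeny} $T$ is a rooted ultrametric binary tree with leaf set
$[n]$, $n\ge4$. Each edge $e$ has a length $\tau(e)>0$ and a transfer rate
$\lambda(e)>0$. As in~\cite{DR}, all species are extant. Points of $T$ are
called \emph{locations}. Their \emph{heights} run from $0$ at the leaves to
$H$ at the root, and $K(t)$ is the number of locations at height $t$. The
\emph{depth} of a vertex, and of the clade below it, is its number of edges
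from the root. We write $[u,w]$ for the path between $u$ and $w$, $d_T$ for
graph distance, and $\mrca$ for the most recent common ancestor in $T$.

\begin{definition}[Random LGT]
Recipients of transfers form a Poisson process on $T$ with rate
$\lambda(e)$ on $e$. A recipient at height $t$ independently picks a donor,
uniformly among the $K(t)$ locations at that height. Each leaf is sampled
independently with probability $p>0$.

The \emph{lineage} of a location moves toward the root. Whenever it meets a
recipient above its starting height, it jumps to the donor and continues
upward. The \emph{gene tree} $G$ is the union of the lineages of the sampled
leaves. Its vertices are those leaves and the points where their lineages
merge.
\end{definition}

This is the model of~\cite{RS} with unrestricted donors, read backward in
time. We observe only the unrooted topologies of $N$ independent gene
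trees. We write $d_G$ for graph distance in $G$, and $v\in G$ when a vertex
$v$ of $T$ is also a vertex of $G$.

\begin{definition}[Bounded-rates model]
There are positive constants such that $\tmin\le\tau(e)\le\tmax$ and
$\lmin\le\lambda(e)\le\lmax$ for all $e$.
\end{definition}

A path is \emph{open} if it contains no recipient. A location is
\emph{anchored} if an open path descends from it to a sampled leaf.

\subsection{Main results}

\paragraph{Logarithmically many genes}
In the first theorem the algorithm knows the constants of the model, and
nothing else about $T$.

\begin{theorem}[Main result: Bounded-rates model]\label{thm:main}
Fix $p$, the constants of the Bounded-rates model, and $\Lambda<\log2$.
Suppose that $\lambda(e)\tau(e)\le\Lambda$ for all $e$. There are constants
$C,D_0$ and a polynomial-time algorithm that, given $N\ge C\log n$ gene
tree topologies, returns w.h.p.\ a rooted tree containing every clade of
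$T$ of depth at least $D_0$. In particular it misses $O(1)$ clades.

The conclusion also holds under the weaker hypothesis that every location
is anchored with probability at least a constant $q>0$.
\end{theorem}

Let $T_{n,\tau}$ be the complete binary tree with $n$ leaves and all edges
of length $\tau$. We say that the rate is \emph{uniform} if
$\lambda(e)=\lambda$ for all $e$. The constant $\log2$ is optimal even in
this simplest case.

\begin{theorem}[Non-recoverability above the threshold]\label{thm:above}
Let $T=T_{n,\tau}$ with uniformly random leaf labels and a uniform rate,
where $\lambda\tau>\log2$ is fixed. There is $c>0$ such that, if
$N\le\exp(c\sqrt{\log n})$, any estimated tree misses $n^{1-o(1)}$ splits
of $T$ w.h.p.
\end{theorem}

On $T_{n,\tau}$ the transition therefore occurs at $\total\sim(2\log2)\,n$.

\paragraph{Arbitrary rates}
The next result makes no assumption on the shape or the edge lengths of
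$T$, and its algorithm knows none of the parameters.

\begin{theorem}[Main result: Arbitrary uniform rate]\label{thm:all}
There are an absolute constant $C$ and a polynomial-time algorithm with the
following property. For every phylogeny $T$ and every uniform rate
$\lambda$, if
\[
p^4N\ \ge\ \bigl(n\,e^{\lambda H}\bigr)^{C},
\]
then the algorithm returns the unrooted topology of $T$ with probability at
least $1-1/(p^4N)$. In particular, that topology is identifiable at every
uniform rate.
\end{theorem}

We have $H=O(\log n)$ under the Bounded-rates model, and w.h.p.\ under the
Yule model~\cite[Lemmas~2 and~4]{RS}. For uniform rates, both models thus
tolerate $\total=An$ for \emph{every} constant $A$, with $n^{O(1+A)}$
genes. The exponent has the right order.

\begin{theorem}[Non-recoverability at high rates]\label{thm:high}
There are absolute constants $c,C>0$ such that the following holds for
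$n\ge16$ and a uniform rate with $\lambda\tau\ge C$. Two labellings of
$T_{n,\tau}$ with different unrooted topologies have gene tree
distributions within total variation distance $n^{-c\lambda\tau}$.
Distinguishing them with probability $3/4$ requires
$N\ge n^{c\lambda\tau}/2$.
\end{theorem}

Hence, once $N$ exceeds a fixed power of $n$, the largest amount of uniform
LGT that can be tolerated on $T_{n,\tau}$ is
$\total=\Theta(n\log N/\log n)$.

\section{Probabilistic Analysis: The Threshold}\label{sec:threshold}

We first check that the second hypothesis of Theorem~\ref{thm:main} is the
weaker one. Put $\theta=e^{-\Lambda}>1/2$ and
$a=\min\{p,(2\theta-1)/\theta^2\}$. Then $1-(1-\theta a)^2\ge a$, so by
induction every vertex is anchored with probability at least $a$. We may
take $q=\theta a$. From now on we use only $q$ and the Bounded-rates
constants.

The bounds on the edge lengths give three facts.
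\begin{itemize}
\item[(F1)] $K(t-\tmax)\ge2K(t)$ for $\tmax\le t\le H$.
\item[(F2)] A location has at most $2^{1+\ell/\tmin}$ descendants at $\ell$
time units below it.
\item[(F3)] At most $2k$ vertices of $T$ lie at heights where $K\le k$.
\end{itemize}
For the analysis we attach a transfer-free stem above the root. Its top $o$
is counted as a vertex of $G$.

\subsection{Algorithm}

The algorithm uses constants $L,r,\delta,K_0$, chosen below. We \emph{trim}
each gene tree by rooting it at a centroid (a vertex none of whose branches
holds more than half of the leaves) and deleting all vertices within
distance $2K_0$ of that centroid. The resulting rooted forest is $G^-$. For
a vertex $x$ of $G^-$ with child $x'$, let $S(x,x')$ be the set of vertices
at or below $x'$ within distance $r$ of $x$.

Each pair of leaves $ab$, with $a=b$ allowed, \emph{marks} some vertices of
the trimmed trees. These are its guesses for $\mrca(a,b)$. Let $\acal,\bcal$
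be nonempty families of at most $2^L$ pairs each, on disjoint sets of
leaves.
\begin{itemize}
\item $(\acal,\bcal)$ is \emph{admissible} if at least $\delta N$ trimmed
trees have a vertex $x$, with children $x',x''$, such that every pair in
$\acal$ marks a vertex of $S(x,x')$ and every pair in $\bcal$ marks a
vertex of $S(x,x'')$.
\item $\acal$ \emph{supports} a set of vertices if that set contains a
leaf, or three pairwise incomparable vertices, marked by pairs in $\acal$.
\end{itemize}

We also use the procedure BUILD of Aho et al.~\cite{ASSU}. Given rooted
triples and a leaf set $S$, it joins $a$ to $a'$ whenever some triple
$aa'|b$ lies in $S$, makes the connected components the children of $S$,
and recurses.

\begin{center}
\framebox{\begin{minipage}{13cm}\small
\textbf{Algorithm} WitnessClosure\\
\textit{Input:} $N$ unrooted gene tree topologies;\\
\textit{Output:} A rooted tree on $[n]$.
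\begin{itemize}
\item Trim the gene trees. Let $aa$ mark the leaf $a$ wherever it is
present.
\item Repeat until nothing changes. For every admissible $(\acal,\bcal)$,
all leaves $a,a'$ occurring in $\acal$ and all $b$ occurring in $\bcal$:
\begin{itemize}
\item record the triple $aa'|b$ if $a\ne a'$;
\item in every trimmed tree, mark with $ab$ each vertex $x$ with children
$x',x''$ such that $\acal$ supports $S(x,x')$ and $\bcal$ supports
$S(x,x'')$.
\end{itemize}
\item Output BUILD of the recorded triples.
\end{itemize}
\end{minipage}}
\end{center}

Marks and triples are only ever added, and there are $n^{O(2^L)}$ families.
The running time is therefore polynomial.

\subsection{Coincidences}

False marks arise when a transferred lineage happens to land near a
relative. We show that such events are rare and well separated.

Fix $\Omega\subseteq T$. Condition on the recipients in $\Omega$ but not on
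their donors, and call these transfers \emph{hidden}. A location is
\emph{free} if its lineage uses no hidden transfer. Let $G_0$ be the union
of the stem and the lineages of the free sampled leaves. The
\emph{projection} $\pr(z)$ is the first edge of $G_0$ met by the lineage of
$z$, where a vertex belongs to the edge above it. The tree $G_0$, the set
of free locations and their projections do not depend on the hidden donors.

We measure distances between edges in the line graph of $G_0$. If the
lineages of two vertices $z,z'$ of $G$ enter $G_0$ at different points,
then the path from $z$ to $z'$ contains the path between those points.
Hence
\begin{equation}\label{eq:lip}
\mathrm{dist}(\pr(z),\pr(z'))\le d_G(z,z')+1 .
\end{equation}

\begin{lemma}[Projections are spread out]\label{lem:spread}
Let $K=K(s)\ge2$. Suppose that at most $A$ locations at height $s$ lie in
$\Omega$ or have a descendant in it. With probability $1-O(K^{-3})$, no
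edge of $G_0$ is the projection of more than $C\log K$ free locations at
height $s$. Here $C$ depends only on $q$ and $A$.
\end{lemma}
\begin{prevproof}{Lemma}{lem:spread}
Condition on the non-hidden transfers above $s$. This determines the free
locations at height $s$ and the tree formed by their lineages, which has
fewer than $2K$ clades. The free locations projecting to a given edge of
$G_0$ form one of these clades or a difference of two. At most one of them
lies on $G_0$, since an edge crosses height $s$ at most once.

Apart from $A$ exceptions, the locations at height $s$ are anchored
independently, each with probability at least $q$. A non-exceptional free
location that is anchored lies on $G_0$. So a fixed set of $j>C\log K$ free
locations has at most one member on $G_0$ with probability at most
$\P[\mathrm{Bin}(j-A,q)\le1]\le K^{-5}$. Take a union bound over the
$O(K^2)$ sets.
\end{prevproof}

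\begin{lemma}[Probability of a close landing]\label{lem:pair}
Fix $\rho$, and let $u,w$ be vertices of $T$, with $w=o$ allowed. The
probability that $u,w\in G$, that $d_G(u,w)\le\rho$, and that $[u,w]$ has a
lowest recipient at a height where $K\ge k$, is at most $C_\rho\log k/k$
for $k\ge2$.
\end{lemma}
\begin{prevproof}{Lemma}{lem:pair}
Condition on the lowest recipient $\xi$, at height $s$, and say that it
lies above $u$. Let $\Omega$ be the part of $[u,w]$ at heights at most $s$.
Only $\xi$ is hidden, and $A=2$. The vertex $w$ and all locations at height
$s$ are free. Moreover $\pr(u)=\pr(y)$, where $y$ is the donor of $\xi$.
By~\eqref{eq:lip}, the uniform location $y$ must project to one of the
$O(2^\rho)$ edges near $\pr(w)$. Apply Lemma~\ref{lem:spread}.
\end{prevproof}

The \emph{crown} consists of the heights where $K\le K_0$, together with
the stem. Let $B(v,R)$ be the subtree of $T$ spanned by the vertices within
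$R$ edges of $v$. A \emph{coincidence in} such a ball is a transfer below
the crown that is the lowest recipient on $[u,w]$, for some vertices $u,w$
of the ball with $u,w\in G$ and $d_G(u,w)\le2r$.

\begin{lemma}[Coincidences are sparse]\label{lem:sparse}
For fixed $r$ and $R$, the probability that some ball $B(v,2R)$ has three
coincidences is $O(K_0^{-1/2})$.
\end{lemma}
\begin{prevproof}{Lemma}{lem:sparse}
Let $\Omega=B(v,2R)$, and let $K$ be the number of locations at the height
of $v$. By (F2), the number of locations at any height of $\Omega$ is
$\Theta(K)$. So we may assume that $K\ge cK_0$, and by (F3) it suffices to
prove the bound $O(K^{-3/2})$ for this one ball.

List the hidden transfers $\xi_1,\dots,\xi_m$ from highest to lowest, with
heights $s_i$ and donors $y_i$. The following hold with probability
$1-O(K^{-2})$, and they do not involve the $y_i$.
\begin{itemize}
\item $m\le\log^2K$, because $\Omega$ has bounded length.
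\item The conclusion of Lemma~\ref{lem:spread} holds at each $s_i$. Indeed,
a location at height $s_i$ with a descendant in $\Omega$ lies in $\Omega$,
so $A$ is bounded.
\item At most $C\log^3K$ locations at each $s_i$ are not free.
\end{itemize}
For the last item, follow downward the locations whose lineages reach
$\xi_j$ through non-hidden transfers. They consist of families: descendants
in $T$ of $\xi_j$, or of a later recipient. By (F2), a family has boundedly
many members at each height of $\Omega$, so it founds new families at a
bounded rate. The number of families is thus dominated by a Yule process
run for a bounded time, which has a geometric tail.

Now reveal $y_1,y_2,\dots$ in order. The projection $\pr(y_i)$ is
determined by $y_1,\dots,y_i$. Let $W$ be the set of vertices of $\Omega$
joined to its top by an open path; these are free. Call $i$ \emph{bad} if
$\pr(y_i)$ is within distance $4r+2$ of $\pr(y_j)$ for some $j<i$, or of
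$\pr(w)$ for some $w\in W$. Given the past, this has probability
$O(\log^3K/K)$. So two or more indices are bad with probability
$O(K^{-3/2})$.

Finally, suppose that $\xi_i$ is a coincidence for $u,w$, with $u$ below
$\xi_i$. Then $\pr(u)=\pr(y_i)$. Either $w\in W$, or $\pr(w)=\pr(y_j)$ for
some $j\ne i$. By~\eqref{eq:lip}, if $i$ is not bad then some $j>i$ has
$\pr(y_j)$ within $2r+1$ of $\pr(y_i)$. This $j$ is bad. It cannot serve
two non-bad indices, since the later of the two would then be bad. Hence
there are at most twice as many coincidences as bad indices.
\end{prevproof}

\subsection{Trimming}

The vertices of $G$ in the crown form a connected set of size at most
$2K_0$. Suppose that the centroid is among them. Then $G^-$ is a union of
complete subtrees of $G$, correctly rooted and lying below the crown. It
contains every vertex at distance more than $5K_0$ from $o$.

\begin{lemma}[Effect of trimming]\label{lem:trim}
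Let $\eps>0$. For $K_0$ large enough, and then $D$ and $n$ large enough:
\begin{enumerate}
\item[(a)] the centroid is in the crown with probability at least
$1-\eps/2$;
\item[(b)] $\P[v\in G,\ d_G(v,o)\le5K_0]\le\eps$ for every $v$ of depth at
least $D$.
\end{enumerate}
\end{lemma}
\begin{prevproof}{Lemma}{lem:trim}
(a) W.h.p.\ at least $pn/2$ leaves are sampled. If so, and the centroid is
below the crown, then at least $(pn/4)^2$ ordered pairs of leaves merge
below the crown. By Markov's inequality it suffices to show that a uniform
pair $a,b$ does so with probability $o(1)+O(K_0^{-c})$.

The two lineages merge without jumping with probability at most
$\exp(-\lmin\,\tmin\,d_T(a,b))$, whose average is $o(1)$. Otherwise
consider the last jump before they merge. Jumps occur at total rate at most
$2\lmax$. A jump at height $s$ can be the last one only if the path from
its uniform donor to the position of the other lineage is open. By (F2),
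this has probability at most
\[
2^{1+\ell/\tmin}/K(s)+e^{-\lmin\ell}=O(K(s)^{-c}),
\qquad\text{where } \ell=(\tmin/2)\log_2K(s).
\]
By (F1), the integral of this bound below the crown is $O(K_0^{-c})$.

(b) Choose $\ell$ with $e^{-\lmin\ell}\le\eps/2$. Except with probability
$\eps/2$, there is a recipient within time $\ell$ above $v$. By (F1), $K$
is as large as we like there when $D$ is large. Apply Lemma~\ref{lem:pair}
with $w=o$ and $\rho=5K_0$.
\end{prevproof}

\subsection{Witnesses}

We next show that correct marks are plentiful. Let $\omega$ record which
edges are open and which leaves are sampled. Call a leaf \emph{robust} if
it is sampled. Call an internal vertex $v$ \emph{robust} if, on each of its
two sides, open descending paths of at most $L$ edges join it to a sampled
leaf or to four pairwise incomparable robust vertices. These are increasing
events in $\omega$.

\begin{lemma}[Robust vertices]\label{lem:robust}
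For a large enough constant $L$, every vertex is robust with probability at
least $q^2/4$.
\end{lemma}
\begin{prevproof}{Lemma}{lem:robust}
We use induction on the height. Leaves are robust with probability
$p\ge q$. Choose $M$ with $\P[\mathrm{Bin}(M,q^2/4)\le3]\le q/4$. Fix one
side of $v$, and let $Z_i$ be the set of vertices $i$ edges below $v$ on
that side that are joined to $v$ by an open path. With probability at least
$q$, either some $Z_i$ with $i\le L$ contains a sampled leaf, or
$Z_L\ne\emptyset$.

Each edge is closed with probability at least $b=1-e^{-\lmin\,\tmin}$. So
\[
\P[1\le|Z_i|<M\text{ for all }i\le L]\le(1-b^{2M})^{L-1}\le q/4
\]
for $L$ large. At the first $i$ with $|Z_i|\ge M$, the members of $Z_i$ are
robust independently, and fewer than four are robust with probability at
most $q/4$. Each side therefore succeeds with probability at least $q/2$.
The two sides are independent.
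\end{prevproof}

For each robust internal $v$, choose on each side, as a function of
$\omega$, one sampled leaf or else four vertices as in the definition.
These are the \emph{witnesses} of $v$, and the paths to them form its
\emph{block}. A set of edges is \emph{crowded} if it contains more than
$r-L$ donors. If the block is not crowded, the witnesses are within
distance $r$ of $v$ in $G$.

Sampled leaves are \emph{certified}. A robust internal vertex is
\emph{certified} if its block is not crowded and each side has a leaf
witness or at least three certified witnesses.

Let $\mathcal{W}_v$ be the event that the edges in the $L$ levels below $v$
are all open and form an uncrowded set, and that all vertices in those
levels are certified. Put $\delta=\frac18(q^2/4)^{2^{L+2}}$.

\begin{lemma}[Certified neighbourhoods]\label{lem:cert}
For a large enough constant $r$, we have $\P[\mathcal{W}_v]\ge4\delta$ for
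every internal vertex $v$.
\end{lemma}
\begin{prevproof}{Lemma}{lem:cert}
Condition on $\omega$. The recipients on a closed edge are dominated by an
unconditioned Poisson process plus one uniform point. This dominating
process has mean density at most $\lambda'=\lmax+1/\tmin$, and so do its
donors. Their number in a set $U$ of total length $|U|$ is a sum of
independent Poisson and Bernoulli variables. Thus
\[
\E\bigl[e^{\#\text{donors in }U}\mid\omega\bigr]\le e^{2\lambda'|U|}.
\]
Put $\beta=2^{-L-6}$. For $r$ large, it follows that any $m$ disjoint sets
of at most $2^{L+1}$ edges each are all crowded with conditional
probability at most $\beta^m$.

If a robust vertex is not certified, then its block is crowded, or two of
the four witnesses on one side are not certified. There are at most $12$
choices for these two. Expanding recursively, we end with a collection of
crowded blocks of incomparable vertices, and such blocks are disjoint. The
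sum of $\beta^m$ over all expansions is at most $2\beta$, by induction on
the height, because $\beta+12(2\beta)^2\le2\beta$. So a robust vertex fails
to be certified with conditional probability at most $2\beta$.

Each edge is open with probability at least $q$. By Harris's
inequality~\cite{Har} (increasing events of a product measure are
positively correlated), all edges in the $L$ levels are open and all
vertices there are robust with probability at least $8\delta$. Given such
an $\omega$, the event $\mathcal{W}_v$ fails with probability at most
$2^{L+2}\beta+\beta\le1/2$.
\end{prevproof}

\subsection{Proof of the main result}

\begin{prevproof}{Theorem}{thm:main}
\emph{Constants.} Take $L,r,\delta$ as above, and let
$\eps=\delta/4^{L+2}$. Choose $R$ with $e^{-\lmin\,\tmin R}\le\eps/2$. Call
a gene \emph{regular} if its centroid is in the crown and no ball $B(v,2R)$
has three coincidences. Let $E_v$ be the event that $B(v,R)$ has a
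coincidence. Let $E_{uw}$ be the event that $u,w\in G$, that
$d_G(u,w)\le2r$, and that one of the following holds:
\begin{itemize}
\item the lowest recipient on $[u,w]$ is below the crown;
\item $[u,w]$ is open and $d_T(u,w)>R$.
\end{itemize}
By Lemmas~\ref{lem:pair}--\ref{lem:trim}, we can choose $K_0$ so that
irregularity, each $E_v$ and each $E_{uw}$ have probability at most $\eps$.
Then choose $D$ as in Lemma~\ref{lem:trim}.

For internal $v$ of depth at least $D$, a gene is regular and satisfies
$\mathcal{W}_v$ and $v\in G^-$ with probability at least
$4\delta-2\eps\ge3\delta$. By Hoeffding's inequality and a union bound over
$O(n^2)$ events, w.h.p.\ each of these good events occurs in at least
$\delta N$ genes, and each of the bad events above occurs in at most
$2\eps N$ genes. The rest of the proof is deterministic.

\emph{Recorded triples are correct.} Say that a transfer is \emph{below} a
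vertex $x$ of $G$ if the lineage of a sampled leaf uses it before reaching
$x$. We show that the algorithm maintains the following invariant.
\begin{quote}
In a regular gene, a vertex marked by $ab$ either equals $v=\mrca(a,b)$, or
is internal and has below it a coincidence in $B(v,R)$.
\end{quote}
It holds initially. Let $(\acal,\bcal)$ be admissible, and let $U$ and $W$
be the sets of MRCAs of the pairs in $\acal$ and in $\bcal$. Discard the
irregular genes and those in which $E_u$, $E_w$ or $E_{uw}$ occurs for some
$u\in U$, $w\in W$. This removes at most $2\eps N(2^L+1)^2<\delta N$ genes.
So one of the genes showing admissibility remains, with its vertex $x$. In
that gene all marks of $\acal$ and $\bcal$ are correct.

Take $u\in U$ and $w\in W$. They lie under different children of $x$, and
$d_G(u,w)\le2r$. If $[u,w]$ contained a recipient, the lowest one would be
used before the two lineages merge. It would then be below $x$, hence below
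the crown, and $E_{uw}$ would occur. So $[u,w]$ is open, $d_T(u,w)\le R$,
and $x=\mrca(u,w)$. Thus there is a single vertex $v$ of $T$ such that $U$
and $W$ lie in $B(v,R)$, under different children of $v$. The recorded
triples are therefore correct, and $\mrca(a,b)=v$ for the updated pairs.

Now let $x$ be newly marked in any regular gene. By the invariant, three
incomparable incorrect marks from $\acal$ would give three distinct
coincidences in $B(v,2R)$, which is impossible. Marked leaves are always
correct. So $S(x,x')$ contains some $u\in U$, and likewise $S(x,x'')$
contains some $w\in W$. If $[u,w]$ is open then $x=v$. Otherwise its lowest
recipient is a coincidence in $B(v,R)$ that lies below $x$. The invariant
is preserved.

\emph{Deep triples are recorded.} Let $v$ have depth at least $D$. We claim
that, at termination, every pair with MRCA $v$ marks $v$ in each regular
gene in which $v$ is certified and belongs to $G^-$. This is clear for
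leaves, and we proceed by induction on the height.

Take leaves $a,a'$ under one child of $v$, and $b$ under the other. Let
$\acal$ contain a pair with MRCA $u$ for each vertex $u$ in the $L$ levels
below $v$ on the first side. By using up to two pairs for the child of $v$,
we can make $a$ and $a'$ occur in $\acal$ with $|\acal|\le2^L$. Define
$\bcal$ in the same way, with $b$ occurring in it. By the induction
hypothesis, the $\delta N$ good genes for $v$ show that $(\acal,\bcal)$ is
admissible. So $aa'|b$ is recorded if $a\ne a'$. If $v$ is certified and
belongs to $G^-$ in a regular gene, its certified witnesses provide the
required support. Hence $ab$ marks $v$ there, which proves the claim.

\emph{Assembly.} Since all recorded triples are correct, each component
formed by BUILD on a set $S$ lies under one child of $\mrca(S)$. So a set
$S$ at recursion depth $i$ lies in a clade of depth at least $i$. Moreover,
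each clade of depth $D+i$ is contained in $S$ or disjoint from it. This
follows by induction on $i$: if such a clade is contained in $S$, the
recorded triples connect each of its two children.

At recursion depth $D$, all triples within $S$ have been recorded, so BUILD
returns $T$ restricted to $S$. The output therefore contains every clade of
depth at least $D_0=2D$.
\end{prevproof}

\subsection{Non-recoverability}

Above the threshold, the open clusters deep in the tree are small. They can
still carry some information about their position, and we bound it by an
entropy argument. We write $\mathrm{Ent}$ for entropy and $I$ for mutual
information.

\medskip
\begin{prevproof}{Theorem}{thm:above}
We may assume $p=1$, since subsampling can be simulated. Put
$\alpha=2e^{-\lambda\tau}<1$ and $j=\lfloor c_0\sqrt{\log n}\rfloor$, with
$c_0$ small. Reveal to the estimator the $K=n2^{-j}$ labelled subtrees of
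height $j\tau$. What remains unknown is a uniform bijection $\pi$ from
these subtrees to the $K$ positions at that height. We claim that, for one
gene and some $c_1>0$,
\begin{equation}\label{eq:info}
I(\pi;G)=O\bigl(Ke^{-c_1j}\log n\bigr).
\end{equation}

\emph{Discretization.} Divide each edge of the subtrees into $4^j$ equal
cells. If a cell contains a recipient, \emph{cut} it just below its
midpoint. Define a tree $\tilde G$ by sending a lineage that reaches a cut
to the midpoint of the donor cell of the lowest transfer into the cut cell.
Ties at a midpoint are resolved in random order, and transfers above the
subtrees are unchanged.

Delete every transfer whose donor or recipient cell is also touched by
another transfer. The two constructions then give the same topology. Each
deletion changes either tree by at most one prune-and-regraft move, and the
expected number of deletions is $O(n4^{-j})$. A move is described by
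$O(\log n)$ bits, so $\mathrm{Ent}(G\mid\tilde G)=O(K2^{-j}\log n)$.

\emph{Pieces.} The cuts break the subtrees into \emph{pieces}. Given the
cuts, each piece whose top is a cut is attached to an independent uniform
midpoint at the same height. So $\tilde G$ can be generated, with no
further knowledge of $\pi$, from the list of pieces as abstract dated
trees. All we need in addition are the labels of their leaves, and the
position of each piece that contains the root of a subtree.

Let $j_1=j-\lceil\gamma j\rceil$, with $\gamma>0$ small. Let $X$ record the
cuts above height $j_1\tau$, indexed by position. Let $Y$ record the cuts
below that height, indexed by subtree. The pair $(X,Y)$ is independent of
$\pi$. A piece is \emph{crossing} if it contains a vertex at height
$j_1\tau$. A subtree is \emph{bad} if one of its crossing pieces contains
its root, a leaf, or more than $Aj$ vertices.

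The first two possibilities have total probability at most
$\alpha^{j-j_1}+2^{j-j_1}\alpha^{j_1}$. This is exponentially small in $j$
when $\gamma$ is small. The piece containing a given vertex consists of an
upward path with a geometric tail, together with subcritical branching
processes hanging from it. Its size thus has an exponential tail. So for a
large constant $A$, a subtree is bad with probability $O(e^{-cj})$.

Let $Z$ list the bad subtrees and their positions. Let $\mathcal{M}$ be the
multiset of shapes of the crossing pieces in the other subtrees. Then
$\mathrm{Ent}(Z)=O(Ke^{-cj}\log n)$. A dated piece with at most $Aj$
vertices has $e^{O(j^2)}\le\sqrt n$ possible shapes, if $c_0$ is small.
Hence $\mathrm{Ent}(\mathcal{M})=O(\sqrt n\log n)$. The data
$(X,Y,Z,\mathcal{M})$ determine the list of pieces, with the required
labels and positions. Therefore
\[
I(\pi;G)\le \mathrm{Ent}(G\mid\tilde G)+\mathrm{Ent}(Z)
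+\mathrm{Ent}(\mathcal{M}),
\]
which gives~\eqref{eq:info}.

\emph{Conclusion.} The genes are independent given $\pi$. So
$N\le e^{c_1j/2}$ genes carry $o(K\log K)$ information about $\pi$. Let
$m=\lfloor K/\log K\rfloor=n^{1-o(1)}$. Restrict an estimated tree to one
leaf from each subtree. At most $2^K(2K)^m$ binary trees have all but $m$
of their splits in this restriction: choose the shared splits, then a
refinement. Each such tree arises from at most $2^K$ bijections. A given
estimate thus misses at most $m$ splits for only $e^{O(K)}$ of the $K!$
values of $\pi$. By Fano's inequality, this happens with probability
$o(1)$.
\end{prevproof}

\section{Arbitrary Rates of LGT}\label{sec:all}

In this section the rate is uniform and $T$ is arbitrary. In the proof of
Theorem~\ref{thm:all} we rescale time so that $\lambda=1$.

\subsection{Algorithm}

Let $x=(x_1,x_2,x_3,x_4)$ be distinct leaves. Define $F_t(x)$ as the
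probability that their lineages form the quartet $x_1x_2|x_3x_4$ when all
transfers below height $t$ are suppressed. We can estimate $F_0$ from the
data, while $F_H$ lists the quartets of $T$. We will integrate a
differential equation from one to the other.

For a set of leaves $A$ and a function $f$ on $4$-tuples of distinct
elements of $A$, let
\[
(\mathcal{L}_Af)(x)=\sum_{i=1}^4\Bigl(\frac1{|A|}\sum_{y\in A}
f(x^{i\to y})-f(x)\Bigr).
\]
Here $x^{i\to y}$ is $x$ with $x_i$ replaced by $y$. If $y=x_j$ with
$j\ne i$, we read $f(x^{i\to y})$ as $1$ when $\{i,j\}$ is $\{1,2\}$ or
$\{3,4\}$, and as $0$ otherwise. In the supremum norm,
$\|\mathcal{L}_Af-\mathcal{L}_Af'\|\le8\|f-f'\|$.

\begin{lemma}[Evolution of quartet probabilities]\label{lem:ode}
We have $|F_t(x)-F_s(x)|\le4|t-s|$. Suppose that no vertex has height $t$,
and that $A$ has exactly one leaf below each location at height $t$. Then,
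for $x$ in $A$,
\[
\frac{d}{dt}F_t(x)=-(\mathcal{L}_AF_t)(x).
\]
\end{lemma}
\begin{prevproof}{Lemma}{lem:ode}
Suppressing the transfers between $s$ and $t$ matters only if one of the
four ancestral paths has a recipient there. This gives the first claim. For
the second, condition on the transfers in $(t,t+dt)$. Each of the four
lineages jumps at rate $1$ to the ancestor of a uniform $y\in A$. If it
lands on another of the four, this first merger decides the quartet.
\end{prevproof}

The equation depends on $T$ only through $A$. We can learn $A$ along the
way, because two leaves $u,v$ of $A$ are about to merge when
$F_t(u,v,c,d)$ is close to $1$ for all $c,d$.

\begin{center}
\framebox{\begin{minipage}{13cm}\small
\textbf{Algorithm} QuartetPeeling\\
\textit{Input:} $N$ unrooted gene tree topologies;\\
\textit{Output:} An unrooted tree on $[n]$.
\begin{itemize}
\item Let $f(x)$ be the frequency of $x_1x_2|x_3x_4$ among the genes
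containing $x$, and let $N'$ be the least number of such genes over all
$x$. Set $\eta_0=(N')^{-1/3}$, $h=\eta_0/32$, $t=0$ and $A=[n]$.
\item While $|A|\ge4$:
\begin{itemize}
\item Set $\eta=\eta_0\,e^{8t}\,(n/|A|)^{700}$. Abort if $\eta>10^{-3}$.
\item If some distinct $u,v\in A$ have $f(u,v,c,d)\ge1-\eta$ for all
distinct $c,d\in A\setminus\{u,v\}$, delete $v$ from $A$ and call $u$ its
\emph{partner}.
\item Otherwise replace $f$ by $f-h\mathcal{L}_Af$ and $t$ by $t+h$.
\end{itemize}
\item Starting from the tree on the last three leaves, reinsert the deleted
leaves in reverse order, each as the sister of its partner.
\end{itemize}
\end{minipage}}
\end{center}

The abort rule limits the number of iterations to $n+O(N^{1/3}\log N)$.

\subsection{Error propagation}

An error in a speciation time affects all later estimates. However, it does
so with a weight of only $1/|A|$, so the total amplification is polynomial.

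\medskip
\begin{prevproof}{Theorem}{thm:all}
By the Chernoff and Hoeffding bounds, for $C$ large, the following hold
with probability at least $1-1/(p^4N)$:
\[
N'\ge p^4N/2,\qquad \|f-F_0\|\le\eta_0/8\ \text{ initially},\qquad
\eta_0e^{8H}n^{700}\le10^{-3}.
\]
Assume that they do. Let $H^*=\min\{t:K(t)\le3\}$, and let $t_{uv}$ be the
height of $\mrca(u,v)$. For a deleted leaf $v$, let $t_v,\eta_v,k_v$ be the
values of $t,\eta,|A|$ just before its deletion. Note that $\eta$ never
decreases. We show by induction that at the start of each iteration:
\begin{enumerate}
\item[(i)] the leaves of $A$ have distinct ancestors at height $t$;
\item[(ii)] $|f-F_t|\le\eta/2$ on $4$-tuples from $A$;
\item[(iii)] every deleted $v$, with partner $u$, satisfies
$\min\{t_{uv},H^*\}\le t_v+40\eta_v$.
\end{enumerate}
By (i), $t<H^*\le H$, so the algorithm never aborts.

We first note a consequence of (iii). Let $t\le s<H^*$, and consider a
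location at height $s$ with no descendant in $A$. Let $v$ be the last leaf
deleted from below it. The partner of $v$ is not below this location, so
$s<t_v+40\eta_v$. Distinct locations give distinct leaves $v$. Thus the
number $m(s)$ of such locations satisfies
\begin{equation}\label{eq:pending}
m(s)\le\#\{v\text{ deleted}:\ t_v\le s<t_v+40\eta_v\}.
\end{equation}

\emph{A deletion.} Suppose that $v$ is deleted with partner $u$, and put
$w=40\eta\le0.04$. Properties (i) and (ii) persist. By (ii),
\begin{equation}\label{eq:trigger}
1-F_t(u,v,c,d)\le\tfrac32\eta\qquad
\text{for all distinct }c,d\in A\setminus\{u,v\}.
\end{equation}
Assume, for a contradiction, that $t+w<\min\{t_{uv},H^*\}$. Let $B$ be the
set of locations at height $t+w$. Then $|B|\ge4$, and
by~\eqref{eq:pending} each member of $B$ has a descendant in $A$. We
identify it with one such descendant, using $u$ and $v$ for their own
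ancestors. Let $\mu$ be the law of the ancestor in $B$ of a donor at a
uniform height in $(t,t+w)$.

Take distinct $c,d\in B\setminus\{u,v\}$ and specify one of the four
lineages. For $y\in B$, consider the event that the only jump of the four
lineages in $(t,t+w)$ is by the specified one, and takes it below $y$. This
has probability at least $we^{-4w}\mu(y)\ge w\mu(y)/2$. We claim that $c,d$
and the lineage can be chosen so that such a jump, with $y\sim\mu$, leads
to a quartet other than $uv|cd$ with probability at least $1/10$.
\begin{itemize}
\item Suppose that $\mu(y_0)\ge1/10$ for some $y_0$. If $y_0\in\{u,v\}$,
let $c$ jump. Otherwise take $c=y_0$ and let $u$ jump. In both cases a jump
to $y_0$ produces another quartet.
\item Suppose that all atoms are below $1/10$, and let $u$ jump. Draw
$y,c,d$ independently from $\mu$. They are distinct and avoid $u,v$ with
probability at least $0.8\cdot0.7\cdot0.6>1/3$. Given this, they are
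exchangeable, so the lineages from $y,v,c,d$ form $yv|cd$ with probability
exactly $1/3$. Some choice of $c,d$ therefore achieves $2/9$.
\end{itemize}
Hence $1-F_t(u,v,c,d)\ge w/20=2\eta$, contradicting~\eqref{eq:trigger}.
This proves (iii).

The deletion is also topologically correct. By (iii), for any $c,d$, two of
the leaves $u,v,c,d$ have a common ancestor by height $t+w$. So with
probability at least $1-4w$, the four lineages started at height $t$ form
the quartet of $T$. By~\eqref{eq:trigger}, that quartet is $uv|cd$. Thus
$\{u,v\}$ is a cherry of the unrooted restriction of $T$ to $A$.

\emph{A time step.} Suppose that no deletion is possible. If two leaves of
$A$ had a common ancestor by height $t+h$, a first such pair $u,v$ would
satisfy $F_t(u,v,c,d)\ge1-4h$ for all $c,d$. By (ii), this pair would
trigger a deletion. So (i) holds at $t+h$.

For $s\in(t,t+h)$, enlarge $A$ to a set $A_s$ with one leaf below each
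location at height $s$. Since $F_s$ takes values in $[0,1]$, we have
$|\mathcal{L}_{A_s}F_s-\mathcal{L}_AF_s|\le4m(s)/|A|$ on $4$-tuples from
$A$. Let $\Delta_t$ denote the maximal error in (ii). Lemma~\ref{lem:ode}
gives
\[
\Delta_{t+h}\le(1+8h)\Delta_t+32h^2+\frac4{|A|}\int_t^{t+h}m(s)\,ds .
\]
Iterate this inequality from time $0$, using~\eqref{eq:pending}. Write $t$
for the new time and $k$ for the current size of $A$, which is its smallest
size so far. The $k_v$ are distinct integers larger than $k$, so
\begin{align*}
\Delta_t&\le e^{8t}\Bigl(\frac{\eta_0}8+4h\Bigr)
+\frac{160}k\sum_{v\text{ deleted}}e^{8(t-t_v)}\eta_v\\
&\le\frac\eta4+\frac{160}k\,\eta_0e^{8t}\sum_{i>k}(n/i)^{700}
\ \le\ \frac\eta4+\frac{160}{699}\,\eta\ \le\ \frac\eta2 .
\end{align*}
This proves (ii).

Since $t$ stays below $H^*$, the loop terminates. Each deletion removes one
leaf of a cherry, so the reinsertions rebuild the unrooted topology of $T$.
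\end{prevproof}

\subsection{Non-recoverability}

As in~\cite{RS,DR}, we couple the transfers on two phylogenies. Here the
coupling has to allow the exchanged subtrees to donate genes at the full
rate.

\medskip
\begin{prevproof}{Theorem}{thm:high}
Let $U,U'$ be subtrees of $T=T_{n,\tau}$ rooted at two non-sibling vertices
of depth $2$. Exchanging them gives a tree $T'$ with a different unrooted
topology. Fix an isomorphism between $U$ and $U'$, and call corresponding
points \emph{mirror images}. Each of the two subtrees has
$j=\log_2n-2$ levels.

On each edge of $U$ take $\lfloor\lambda\tau\rfloor$ disjoint intervals of
length $1/\lambda$, and pair each with its mirror image. A pair is
\emph{clean} if both intervals contain a recipient and neither contains a
donor. This has probability at least $b=e^{-2}(1-e^{-1/2})^2$,
independently for pairs at disjoint heights. Let $\mathcal{E}$ be the event
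that every path from the root of $U$ to a leaf contains a clean interval.
For $\lambda\tau\ge C$,
\[
\P[\mathcal{E}^c]\le2^j(1-b)^{j\lfloor\lambda\tau\rfloor}
\le n^{-c\lambda\tau}.
\]

Let $S$ be the set of points of $U\cup U'$ that are neither in nor below a
clean interval. Transform the transfers by replacing each donor and each
recipient in $S$ by its mirror image. This does not change which pairs are
clean, so it preserves $S$. For each of the finitely many values of $S$,
the transformation permutes the locations at each height, and so preserves
the Poisson measure. The transformed transfers therefore have the original
law. We use them on $T'$.

No lineage crosses a clean interval, since it cannot jump into one and must
jump out if it enters from below. On $\mathcal{E}$, lineages can therefore
enter $S$ only by jumping, and the transformation mirrors exactly their
portions in $S$. A lineage that left through the root of $U$ now leaves
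through the root of $U'$, which occupies the same place in $T'$, and vice
versa. The two gene trees thus coincide on $\mathcal{E}$. The bound on $N$
follows from subadditivity of total variation.
\end{prevproof}

\section{Discussion}

For reconstruction up to $O(1)$ clades, the critical amount of LGT is
$\log2$ transfers per edge. With a uniform rate, exceeding it raises the
number of genes required but never makes the phylogeny unidentifiable. We
have not settled the following questions.
\begin{itemize}
\item Can the last $O(1)$ clades in Theorem~\ref{thm:main} be recovered
from $O(\log n)$ genes, all the way up to $\log2$? Near the root there are
few possible donors, so coincidences are no longer rare. Exact recovery is
known from $O(\log n)$ genes at small rates~\cite{DR}, and from
polynomially many genes at uniform rates by Theorem~\ref{thm:all}.
\item Is the topology identifiable for arbitrary edge-dependent rates? This
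case of the question in~\cite{DR} remains open, because the operator
$\mathcal{L}_A$ then involves the unknown rates.
\item Are polynomially many genes necessary as soon as
$\lambda\tau>\log2$, and what happens at $\lambda\tau=\log2$? We have made
no attempt to optimize the exponent in Theorem~\ref{thm:all}.
\item Do the results extend to extinct lineages, which are allowed
in~\cite{RS}, or to gene trees with contracted edges, which are allowed
in~\cite{DR}?
\end{itemize}

\end{document}
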